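\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\sides}{Sides}
\DeclareMathOperator{\coal}{Coal}
\DeclareMathOperator{\tube}{Tube}

\title[A short proof of the coalescence of geodesics]{A short proof of the coalescence of geodesics in planar first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dembin, Elboim and Peled proved that in first-passage percolation on $\ZZ^2$, geodesics of length $n$ whose respective endpoints are within distance $n^{1/8-\epsilon}$ coalesce with high probability, provided that the limit shape has more than 32 extreme points. We give a short proof of their theorem. The main step compares a thin tube with its vertical translate, and shows that a path which follows a prescribed curve loses time at a definite rate.

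The proof yields a stronger statement. The exponent $1/8$ becomes $1/4$, more than 24 extreme points suffice, and the weight distribution need only be atomless with an exponential moment. As a consequence, the exponent in the Benjamini--Kalai--Schramm midpoint problem improves from $1/16$ to $1/8$.
\end{abstract}

\maketitle

\section{Introduction}

In first-passage percolation, a model due to Hammersley and Welsh~\cite{HW}, the edges of a lattice receive random lengths and one studies the shortest paths that result; see~\cite{Kesten} for background. This paper concerns the tendency of such paths to merge.

Let $(t_e)$ be independent non-negative weights with common distribution $G$, indexed by the edges of $\ZZ^2$. All paths in this paper are finite, oriented and self-avoiding, and $|p|$ is the number of edges of the path $p$. Put
\[
T(p):=\sum_{e\in p}t_e\qquad\text{and}\qquad T(u,v):=\inf\{T(p): p\text{ is a path from $u$ to $v$}\}.
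\]
Our standing assumptions are
\begin{gather}
\EE[e^{\beta t_e}]<\infty\quad\text{for some }\beta>0,\tag{EXP}\label{exp}\\
G\text{ has no atoms}.\tag{CONT}\label{cont}
\end{gather}
Almost surely, the infimum is then attained by a unique path, the \emph{geodesic} $\gamma(u,v)$.

\subsection{Results}
There is a norm $\mu$ on $\RR^2$, invariant under the symmetries of the lattice, such that $T(0,kx)/k\to\mu(x)$ almost surely for each $x\in\ZZ^2$. Its unit ball $\cB_G$ is the \emph{limit shape}~\cite{CD,Kesten}. Let $\sides(\cB_G)$ be the number of extreme points of $\cB_G$, which may be infinite. The coordinates of a point $z$ are denoted $z_1,z_2$, and we set $\|z\|:=|z_1|+|z_2|$ and $\Lambda_h:=[-h,h]^2\cap\ZZ^2$. The letters $C,c$ stand for positive constants which depend only on $G$ and may change from line to line.

\subsubsection{Coalescence of geodesics}
Let $\coal(y,h,L)$ be the event that the geodesics $\gamma(u,v)$ with $u\in\Lambda_h$ and $v\in y+\Lambda_h$ have a common non-empty sub-path, outside of which each of them has at most $L/2$ edges.

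\begin{thm}\label{thm:main}
Assume \eqref{exp}, \eqref{cont} and $\sides(\cB_G)>24$. Let $y\in\ZZ^2$ with $n:=\|y\|\ge2$. For all $h\ge n^{1/8}\log^5n$ and $1\le L\le n$,
\[
\PP\big(\coal(y,h,L)^c\big)\le\frac{Ch\log n}{L^{1/4}}.
\]
\end{thm}

In particular, the endpoints may range over boxes of side $n^{1/4-\epsilon}$. The theorem contains the main result of Dembin, Elboim and Peled~\cite[Theorem 1.1]{DEP}, which is the following corollary in the case that $G$ is absolutely continuous and $\sides(\cB_G)>32$. Here $\triangle$ denotes the symmetric difference of edge sets.

\begin{cor}\label{cor:DEP}
In the setting of Theorem~\ref{thm:main}, for all $0<\epsilon\le1/17$ and $\delta\ge0$,
\[
\PP\Big(\exists u,z\in\Lambda_{n^{1/8-\epsilon}}\ \exists v,w\in y+\Lambda_{n^{1/8-\epsilon}}:\ |\gamma(u,v)\triangle\gamma(z,w)|>n^{1-\delta}\Big)\le\frac{C\log^2n}{n^{\epsilon-\delta/8}}.
\]
\end{cor}

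\begin{proof}
We may assume that $n\ge3$ and $\delta\le8\epsilon$, since otherwise the right-hand side exceeds $1$ for large $C$. Theorem~\ref{thm:main} with $h=n^{1/8}\log^5n$ and $L=n^{1-\delta}$ bounds the probability by $Cn^{-(1/8-\delta/4)}\log^6n$. This suffices because
\[
\Big(\frac18-\frac\delta4\Big)-\Big(\epsilon-\frac\delta8\Big)\ge\frac18-2\epsilon\ge\frac1{136}.\qedhere
\]
\end{proof}

\subsubsection{The influence of edges}
Benjamini, Kalai and Schramm~\cite{BKS} asked whether a long geodesic is unlikely to pass by the midpoint of its endpoints. The next theorem improves on \cite[Theorem 1.2]{DEP}, which has the exponent $1/16$ and requires more than 40 extreme points.

\begin{thm}\label{thm:BKS}
Assume \eqref{exp}, \eqref{cont} and $\sides(\cB_G)>24$. If $u,v,z\in\ZZ^2$ and $D:=\min\{\|u-z\|,\|v-z\|\}\ge2$, then
\[
\PP\big(z\in\gamma(u,v)\big)\le\frac{C\log^6D}{D^{1/8}}.
\]
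\end{thm}

\subsection{Attractive geodesics}\label{sec:defs}
Both theorems rest on the fact that a geodesic is unlikely to run just above another one for long without touching it. To state this, fix positive integers $K,r,m,N$.

We call $\{x\}\times\ZZ$ the \emph{column} $x$. If a path $p$ visits this column, let $f_p(x)$ be the height of its lowest vertex there. For a finite interval of integers $I$, a \emph{crossing} of $I$ is a path in the strip $I\times\ZZ$ from its leftmost column to its rightmost column.

A \emph{block} is a set $I$ of $m$ consecutive integers. For $f:I\to\ZZ$ define
\[
\tube(f,I):=\{z\in I\times\ZZ:\ f(z_1)\le z_2<f(z_1)+r\},
\]
and let $Q(f,I)$ be the set of crossings $q$ of $I$ such that
\begin{enumerate}
\item $|q|\le2Km$;
\item every vertex $z$ of $q$ satisfies $z_2\ge f(z_1)$;
\item at least $m/2$ vertices of $q$, including both endpoints, lie in $\tube(f,I)$.
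\end{enumerate}
A \emph{window} is a set $J$ of $Nm$ consecutive integers, partitioned into $N$ blocks. A path \emph{follows} $f:J\to\ZZ$ if it has a sub-path in $Q(f,I)$ for at least $0.99N$ of these blocks $I$.

\begin{prop}[Attraction]\label{prop:attract}
Assume \eqref{exp} and \eqref{cont}. For each $K$ there is a positive integer $A$, depending only on $G$ and $K$, with the following property. Let $n\ge2$ and $L\ge1$, and suppose that
\begin{equation}\label{eq:parameters}
m=Ar^3\qquad\text{and}\qquad rN>200\sqrt L\,\log^2n.
\end{equation}
Let $J$ be a window and let $\gamma$ be the geodesic between two fixed vertices on opposite sides of $J\times\ZZ$. Then
\[
\PP\left(\begin{array}{c}\text{some geodesic $q\subset\Lambda_{n^2}$ with $|q|\le L$ follows}\\ \text{$f_\gamma$ on $J$ and shares no edge with $\gamma$}\end{array}\right)\le e^{-cN}+Ce^{-c\log^2n}.
\]
\end{prop}

This takes the place of the attractive geodesics proposition \cite[Proposition 1.7]{DEP}. It needs no hypothesis on the slope of $\gamma$, and it allows a fixed fraction of exceptional blocks.

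\subsection{Overview of the proofs}
Fix a deterministic function $f$ on a block. Let $X$ be the least passage time of a path in $Q(f,I)$, and let $X'$ be the same quantity for $f+r$. The weights in the tube make $X$ fluctuate by at least order $\sqrt{m/r}=\sqrt A\,r$, and they have no effect on $X'$. Moving from one tube to the other costs only order $r$. So, with probability bounded below, all the paths in one of the two families can be improved by $r$. By translation invariance, this happens to $Q(f,I)$ itself with probability bounded below.

The improvements in different blocks are independent, and they add up. A path which follows $f$ thus loses time of order $rN$, and by \eqref{eq:parameters} this exceeds the error in approximating $T$ by $\mu$. Harris' inequality transfers the conclusion from a deterministic $f$ to $f_\gamma$, proving Proposition~\ref{prop:attract}.

For Theorem~\ref{thm:main} we enclose the geodesics of interest between two reference geodesics. The mean vertical gap between these is of order $h$, so the upper one follows the lower one except with probability $O(h/r)$. Since $Nm$ is of order $L$, condition \eqref{eq:parameters} permits $r$ of order $L^{1/4}/\log n$. The limit shape assumption serves only to show that geodesics advance steadily from left to right, which also keeps them in order.

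\subsection{Discussion and open problems}

\subsubsection{Relation to the original proof}
Our outline comes from~\cite{DEP}. We take from there the trap formed by two reference geodesics, the first moment bound on their gap, the use of Harris' inequality off a geodesic, the scale $\sqrt{m/r}$, the repeated gain of a square root from successive extreme points, and the averaging argument for Theorem~\ref{thm:BKS}. No result of~\cite{DEP} is used. The simplification has two sources.

The first is the choice of what to compare in a block. In~\cite{DEP} the time of a path near $\gamma$ is compared with the time of $\gamma$ itself, and both are measured against an expected passage time. The deviations have either sign, and those of $\gamma$ are controlled only on average. This leads to case distinctions on both sides, and to a proportion of attractive blocks of order only $1/(\sqrt r\log L)$. We compare a path with the best path having the same endpoints. The difference is never negative, so blocks about which nothing is known can be ignored. This removes the case distinctions, and also the factor $\sqrt r$, which is why the exponent doubles.

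The second is an induction over all sub-paths of a geodesic at once (Section~\ref{sec:shape}). It produces a single inequality which replaces both the bounded slope estimate and the wrong direction estimate \cite[Propositions 1.8 and 3.1]{DEP}.

\subsubsection{Other related work}
We perturb the weights with the coupling of Bates and Chatterjee~\cite{BC}, in place of the Mermin--Wagner argument of~\cite{DEP}. That confinement forces fluctuations goes back to Wehr and Aizenman~\cite{WA}, and passage times are compared with their translates in~\cite{LNP,DEP2} to bound transversal fluctuations from below. In exponential last-passage percolation, Martin, Sly and Zhang~\cite[Section 7.2]{MSZ} show that paths near a deterministic path are far from optimal and then pass to a geodesic by the FKG inequality; see also Basu, Sarkar and Sly~\cite{BSS}. We argue in the same order, with Lemma~\ref{lem:block} in place of estimates from exact solvability.

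Qualitative results on coalescence and on the midpoint problem were obtained in~\cite{LN,DH,AH}. A recent preprint~\cite{OA1} announces the absence of bigeodesics without limit shape assumptions; that statement gives no rate of coalescence.

\subsubsection{The assumptions and the exponent}
By \cite[Theorem 1.5]{DEP}, the limit shape assumption holds for the uniform distribution on $[1,1+\epsilon]$ when $\epsilon$ is small. For exponential weights it follows from the strict convexity announced in~\cite{OA2}. We do not know how to remove the assumption from Theorem~\ref{thm:main}. The exponent $1/4$ remains far from the predicted value $2/3$, which is known in solvable models~\cite{BSS}.

\subsection{Reader's guide}
Section~\ref{sec:attract} proves Proposition~\ref{prop:attract}. Section~\ref{sec:main} derives the two theorems from it and from a geometric estimate, Proposition~\ref{prop:directed}, whose proof occupies Section~\ref{sec:shape}. The outside inputs are Harris' inequality and the three classical estimates quoted in Section~\ref{sec:basic}.

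\section{Proof of the attraction proposition}\label{sec:attract}

\subsection{Main steps}
We state two lemmas and deduce the proposition from them. The first collects standard facts.

\begin{lem}\label{lem:basic}
There is $\rho\ge1$, depending only on $G$, for which the following holds. For $n\ge2$, let $\Omega_n$ be the event that all $u,v\in\Lambda_{n^2}$ satisfy
\begin{align}
|T(u,v)-\mu(v-u)|&\le\sqrt{\|v-u\|}\,\log^2n,\label{eq:time}\\
|\gamma(u,v)|&\le\rho\big(\|v-u\|+\log^4n\big).\label{eq:length}
\end{align}
Then $\PP(\Omega_n^c)\le Ce^{-c\log^2n}$.
\end{lem}

The second is the heart of the paper. For a crossing $q$ of a block $I$, let $T_I^*(q)$ be the infimum of the passage times of the paths in $I\times\ZZ$ with the same endpoints as $q$. Set
\[
Y(f,I):=\min_{q\in Q(f,I)}\big(T(q)-T_I^*(q)\big)\ge0,
\]
with $\min\emptyset=\infty$. This variable depends only on the weights inside $I\times\ZZ$.

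\begin{lem}\label{lem:block}
For each $K$ there is a positive integer $A$, depending only on $G$ and $K$, such that if $m=Ar^3$ then $\PP(Y(f,I)\ge r)\ge1/40$ for every block $I$ and every $f:I\to\ZZ$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:attract}]
Call a path $q$ from $u$ to $v$ \emph{fast} if
\[
q\subset\Lambda_{n^2},\qquad|q|\le L\qquad\text{and}\qquad T(q)\le\mu(v-u)+\sqrt L\log^2n.
\]
On $\Omega_n$ every geodesic in $\Lambda_{n^2}$ with at most $L$ edges is fast. By Lemma~\ref{lem:basic}, it is therefore enough to prove the proposition with ``fast path $q$'' in place of ``geodesic $q$''.

First fix a deterministic $f:J\to\ZZ$. The variables $Y(f,I)$ for the $N$ blocks of $J$ are independent. By Lemma~\ref{lem:block} and Hoeffding's inequality, with probability at least $1-e^{-cN}$ there are at least $N/50$ blocks with $Y(f,I)\ge r$. Suppose that this happens, and let $q$ be a path from $u$ to $v$ which follows $f$. In at least $N/100$ of these blocks, $q$ has a sub-path in $Q(f,I)$. These sub-paths are disjoint, and each is slower by at least $r$ than the geodesic between its endpoints. The triangle inequality and \eqref{eq:parameters} give
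\[
T(q)\ge T(u,v)+rN/100>T(u,v)+2\sqrt L\log^2n.
\]
If $\Omega_n$ occurs as well, \eqref{eq:time} shows that $q$ is not fast. Hence
\begin{equation}\label{eq:deterministic}
\PP(\text{some fast path follows }f)\le e^{-cN}+\PP(\Omega_n^c).
\end{equation}

Now let $p$ be a deterministic path with the same endpoints as $\gamma$. Let $E_p$ be the event that some fast path follows $f_p$ on $J$ and shares no edge with $p$. This event depends only on the weights off $p$, and is decreasing in them. For fixed weights on $p$, the event that $p$ is a geodesic is increasing in the weights off $p$. Harris' inequality~\cite{Harris} says that under a product measure an increasing and a decreasing event are non-positively correlated. Applying it conditionally on the weights on $p$, and then averaging, we get $\PP(\gamma=p,\,E_p)\le\PP(\gamma=p)\PP(E_p)$. Summing over $p$ and using \eqref{eq:deterministic},
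\[
\PP(E_\gamma)\le\sup_p\PP(E_p)\le e^{-cN}+\PP(\Omega_n^c).\qedhere
\]
\end{proof}

\subsection{Basic estimates}\label{sec:basic}
The following results hold under \eqref{exp} whenever $G(\{0\})<1/2$. In the first two, $x\in\ZZ^2$ and $\|x\|\ge2$.
\begin{itemize}
\item[(a)] (Kesten~\cite{Kesten93}; in this form it is contained in \cite[Theorem 1.1]{DHS}.) For all $s\ge0$,
\[
\PP\big(|T(0,x)-\EE T(0,x)|\ge s\sqrt{\|x\|}\big)\le Ce^{-cs}.
\]
\item[(b)] (Alexander~\cite[Theorem 3.2]{Alexander}.) $|\EE T(0,x)-\mu(x)|\le C\sqrt{\|x\|}\log\|x\|$.
\item[(c)] (Kesten~\cite[Proposition 5.8]{Kesten}.) There is $a>0$ such that, for all $k\ge1$, the probability that some path $q$ starting at $0$ has $|q|\ge k$ and $T(q)<ak$ is at most $Ce^{-ck}$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
We may take $n$ large. Fix distinct $u,v\in\Lambda_{n^2}$. By (b), and by (a) with $s=\frac12\log^2n$, inequality \eqref{eq:time} fails with probability at most $Ce^{-c\log^2n}$. For adjacent $u,v$ this follows directly from \eqref{exp}. Let $k:=\lceil\rho(\|v-u\|+\log^4n)\rceil$. If $\rho$ is large then \eqref{eq:time} implies $T(u,v)<ak$. By (c), the probability that \eqref{eq:time} holds and \eqref{eq:length} fails is thus at most $Ce^{-ck}$. A union bound over $u,v$ finishes the proof.
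\end{proof}

\subsection{Perturbing the weights}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
We take $A$ to be a large multiple of $8$, and may assume that $Q:=Q(f,I)$ is non-empty. Let $Q':=Q(f+r,I)$, which is the translate of $Q$ by $(0,r)$, and write
\[
X:=\min_{q\in Q}T(q),\qquad X':=\min_{q\in Q'}T(q),\qquad Y:=Y(f,I),\qquad Y':=Y(f+r,I).
\]
Let $U$ be the set of edges with an endpoint in $\tube(f,I)$, so that $|U|\le4mr$. Each path in $Q$ uses at least $m/4$ edges of $U$, and the paths in $Q'$ use none.

\medskip\noindent\emph{Step 1: Paths in $Q$ have many heavy edges.}
Define $\eta\in(0,1)$ by $10^{2K}2^{1/4}\eta^{1/8}=1/2$. By \eqref{cont} there are $\theta_1<\theta_2$ with $G([0,\theta_1])=\eta/2$ and $G([0,\theta_2])=\eta$. Call $e$ \emph{heavy} if $t_e>\theta_2$. Among $m/4$ given edges, fewer than $m/8$ are heavy with probability at most $2^{m/4}\eta^{m/8}$. Moreover, $|Q|\le r5^{2Km}\le10^{2Km}$. So, with probability at least $1-2^{-m}\ge3/4$, every path in $Q$ has at least $m/8$ heavy edges in $U$.

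\medskip\noindent\emph{Step 2: $X$ and $X'$ are often far apart.}
Let $\tau:=(4mr)^{-1/2}$. Independently for each $e\in U$, with probability $\tau$, replace $t_e$ by the minimum of $t_e$ and a fresh sample from $G$. This increases no weight and leaves $X'$ unchanged. Let $\tilde X$ be the new value of $X$.

Condition on original weights for which the event of Step 1 holds, and consider a path attaining $X$. Each of its heavy edges in $U$ drops to a value at most $\theta_1$ with probability $\tau\eta/2$, independently of the others. The number of such drops dominates a binomial variable with mean
\[
M:=\frac m8\cdot\frac{\tau\eta}2=\frac{\eta\sqrt A}{32}\,r.
\]
For large $A$, Chebyshev's inequality shows that there are at least $M/2$ drops with probability at least $3/4$. With $\Delta:=(\theta_2-\theta_1)M/4$, it follows that $\PP(X-\tilde X\ge2\Delta)\ge1/2$, and so
\begin{equation}\label{eq:either}
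\PP(|X-X'|\ge\Delta)+\PP(|\tilde X-X'|\ge\Delta)\ge1/2.
\end{equation}

The minimum of two samples from $G$ has density at most $2$ with respect to $G$. Each new weight in $U$ therefore has a density with values in $[1-\tau,1+\tau]$ and mean $1$, whose second moment is at most $1+\tau^2$. Thus the density of the new environment with respect to the old one has second moment at most $(1+\tau^2)^{|U|}\le e$. Let $\pi:=\PP(|X-X'|\ge\Delta)$. By the Cauchy--Schwarz inequality, the second term in \eqref{eq:either} is at most $\sqrt{e\pi}$. Hence $\pi+\sqrt{e\pi}\ge1/2$, which forces $\pi\ge1/16$.

\medskip\noindent\emph{Step 3: The slower family can be improved.}
All paths in $Q\cup Q'$ start on one vertical segment of length $2r$ in the leftmost column of $I\times\ZZ$, and end on another in the rightmost column. Let $W$ be the total weight of the two segments, so that $\EE W=4r\EE t_e$. The numbers $T_I^*(q)$, $q\in Q\cup Q'$, differ from each other by at most $W$, so they lie in an interval of length $W$. Both $X-Y$ and $X'-Y'$ lie in the same interval. As $Y,Y'\ge0$,
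\[
|X-X'|\le|Y-Y'|+W\le\max\{Y,Y'\}+W.
\]
The ratio $\Delta/r$ is proportional to $\sqrt A$. For large $A$ we thus have $\Delta\ge2r$ and, by Markov's inequality, $\PP(W\ge\Delta/2)\le1/80$. Finally, $Y$ and $Y'$ have the same law, so
\[
2\PP(Y\ge r)\ge\PP\big(\max\{Y,Y'\}\ge\Delta/2\big)\ge\frac1{16}-\frac1{80}=\frac1{20}.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Say that a path is \emph{$(K,h)$-directed} if each of its sub-paths $q$, going from $z$ to $z'$, satisfies
\begin{equation}\label{eq:directed}
|q|\le K(z'_1-z_1)+h.
\end{equation}
The right-hand side then also bounds $|z_2'-z_2|$. The limit shape assumption enters only through the next statement, which is proved in Section~\ref{sec:shape}.

\begin{prop}\label{prop:directed}
Assume \eqref{exp}, \eqref{cont} and $\sides(\cB_G)>24$. There are $s_0>1$ and a positive integer $K$, depending only on $G$, such that the following holds on $\Omega_n$ for all large $n$. If $u,v\in\Lambda_{2n}$ and $|v_2-u_2|\le s_0(v_1-u_1)$, then $\gamma(u,v)$ is $(K,n^{1/8}\log^5n)$-directed.
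\end{prop}

\subsection{Ordering of geodesics}
Given a path $p$, let $\bar p\subset\RR^2$ be the union of $p$, the horizontal ray going left from its first vertex, and the horizontal ray going right from its last vertex. All sufficiently high points lie in one component of $\RR^2\setminus\bar p$, and all sufficiently low points lie in a different one. We call the points of these components \emph{above} $p$ and \emph{below} $p$, respectively.

\begin{lem}\label{lem:order}
Let $p=\gamma(u,v)$ and $q=\gamma(u',v')$ be $(K,h)$-directed, with $\max\{u_1,u_1'\}<\min\{v_1,v_1'\}$. Suppose that
\[
u_2'-u_2>K|u_1'-u_1|+h\qquad\text{and}\qquad v_2'-v_2>K|v_1'-v_1|+h.
\]
Then every vertex of $q$ is on or above $p$, and every vertex of $p$ is on or below $q$.
\end{lem}

\begin{proof}
Apply \eqref{eq:directed} to the initial and final segments of the two paths. It shows that $p$ avoids the upward vertical rays from $u'$ and $v'$, and that $q$ avoids the two horizontal rays of $\bar p$. The vertical rays also avoid the horizontal ones, so $u'$ and $v'$ are above $p$.

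Let $z$ be a vertex of $q$ which is not on $p$. By uniqueness of geodesics, $q$ cannot meet $p$ both before and after $z$. So a part of $q$ joins $z$ to $u'$ or to $v'$ without meeting $\bar p$, and $z$ is above $p$. The second assertion follows by reflection in the horizontal axis.
\end{proof}

\subsection{Coalescence of geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry we may assume that $|y_2|\le y_1$, so that $y_1\ge n/2$. By adjusting $C$ we may assume that $n$ is large, that $h$ is an integer and that $h\le L^{1/4}$. In particular, $L\ge\sqrt n$. Take $K$ from Proposition~\ref{prop:directed}, take $A$ from Proposition~\ref{prop:attract}, and set
\[
r:=\Big\lfloor\frac{\alpha L^{1/4}}{\log n}\Big\rfloor,\qquad m:=Ar^3,\qquad N:=\Big\lfloor\frac L{8Km}\Big\rfloor,\qquad H:=(K+3)h.
\]
We have $rN\ge L/(16KAr^2)\ge\sqrt L\log^2n/(16KA\alpha^2)$, so \eqref{eq:parameters} holds for a small constant $\alpha>0$ depending only on $G$. Since $n$ is large, we also have $h\le m$ and $N\ge\log^2n$.

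\medskip\noindent\emph{Step 1: The trap.}
Let $\gamma^\pm$ be the geodesic from $(0,\pm H)$ to $y+(0,\pm H)$, and let $\Gamma$ be the set of geodesics from $\Lambda_h$ to $y+\Lambda_h$. Suppose that $\Omega_n$ occurs. As $H\le Cn^{1/4}$ and $s_0>1$, Proposition~\ref{prop:directed} shows that $\gamma^+$, $\gamma^-$ and all members of $\Gamma$ are $(K,h)$-directed. In particular, they lie in $\Lambda_{n^2}$. By Lemma~\ref{lem:order}, for each $\gamma\in\Gamma$ the vertices of $\gamma^+$ are on or above $\gamma$, and those of $\gamma^-$ are on or below $\gamma$. Hence
\begin{equation}\label{eq:trap}
\text{on $\Omega_n$, each common vertex of $\gamma^+$ and $\gamma^-$ lies on every $\gamma\in\Gamma$.}
\end{equation}

\medskip\noindent\emph{Step 2: The gap.}
For an integer $0<x<y_1$, write $f^\pm(x):=f_{\gamma^\pm}(x)$ and $g(x):=f^+(x)-f^-(x)+h$. The points of column $x$ with height less than $f^-(x)$ are below $\gamma^-$, so on $\Omega_n$ Lemma~\ref{lem:order} gives $f^+(x)\ge f^-(x)$. By \eqref{eq:directed}, two vertices of $\gamma^+$ in the same column are within distance $h$. Thus
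\begin{equation}\label{eq:heights}
\text{on $\Omega_n$, all vertices of $\gamma^+$ in column $x$ have height in $[f^-(x),f^-(x)+g(x)]$.}
\end{equation}
The variables $f^+(x)-H$ and $f^-(x)+H$ have the same law. Let $Z^+$ and $Z^-$ be their truncations to $[-n^2,n^2]$. Then $\EE[Z^+-Z^-]=0$, and the truncation has no effect on $\Omega_n$. Therefore
\[
\EE[g(x)\ind_{\Omega_n}]\le2H+h+\EE[(Z^+-Z^-)\ind_{\Omega_n}]\le2H+h+2n^2\PP(\Omega_n^c)\le Ch.
\]
Call the column $x$ \emph{wide} if $g(x)\ind_{\Omega_n}\ge r$. Call a block \emph{bad} if one of its two end columns is wide, or if more than half of its columns are wide. Fix a window $J\subset(0,y_1)$. We apply Markov's inequality three times. Each column is wide with probability at most $Ch/r$. Hence each block is bad with probability at most $Ch/r$. Hence
\begin{equation}\label{eq:bad}
\PP(\text{more than $N/100$ blocks of $J$ are bad})\le Ch/r.
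\end{equation}

\medskip\noindent\emph{Step 3: The reference geodesics meet.}
Suppose that $\Omega_n$ occurs and that at most $N/100$ blocks of $J$ are bad. Let $q$ be a sub-path of $\gamma^+$ which is a crossing of $J$. It is a geodesic in $\Lambda_{n^2}$, and $|q|\le KNm+h\le L$ by \eqref{eq:directed}. It contains a crossing of each block $I$ of $J$, and this crossing has at most $Km+h\le2Km$ edges and visits every column of $I$. If $I$ is not bad, \eqref{eq:heights} shows that the crossing belongs to $Q(f^-,I)$. So $q$ follows $f^-$. Proposition~\ref{prop:attract} for $\gamma^-$, together with \eqref{eq:bad} and Lemma~\ref{lem:basic}, now gives
\[
\PP\big(\text{$\gamma^+$ and $\gamma^-$ have no common vertex in $J\times\ZZ$}\big)\le\frac{Ch}r+Ce^{-c\log^2n}\le\frac{Ch\log n}{L^{1/4}}.
\]

Use this for $J=\{1,\dots,Nm\}$ and for $J=\{y_1-Nm,\dots,y_1-1\}$. Except with probability $Ch\log n/L^{1/4}$, the event $\Omega_n$ occurs and $\gamma^+,\gamma^-$ have common vertices $z,z'$ with $z_1\le Nm$ and $z_1'\ge y_1-Nm$. By \eqref{eq:trap}, every $\gamma(u,v)\in\Gamma$ passes through $z$ and $z'$, and so contains $\gamma(z,z')$. Its remaining edges lie in $\gamma(u,z)$ or in $\gamma(z',v)$. By \eqref{eq:directed}, each of these two paths has at most $K(Nm+h)+h\le L/4$ edges. Thus $\coal(y,h,L)$ occurs.
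\end{proof}

\subsection{The midpoint problem}

\begin{proof}[Proof of Theorem~\ref{thm:BKS}]
We may assume that $D$ is large. Let $h:=D^{1/8}\log^5D$. Apply Theorem~\ref{thm:main} to $y=z-u$ and to $y=v-z$, each time with $L=\|y\|$ and boxes of radius $\|y\|^{1/8}\log^5\|y\|\ge h$. Except with probability $CD^{-1/8}\log^6D$, there are vertices $a,b$ such that
\[
a\in\gamma(u+w,z+w)\quad\text{and}\quad b\in\gamma(z+w,v+w)\qquad\text{for all }w\in\Lambda_h,
\]
and the translate of $\Omega_D$ by $z$ occurs. On this event, $z+w\in\gamma(u+w,v+w)$ implies $z+w\in\gamma(a,b)$. The latter holds for at most $Ch$ points $w\in\Lambda_h$, by \eqref{eq:length} applied to the first and last vertices of $\gamma(a,b)$ in $z+\Lambda_h$. By translation invariance,
\[
\PP\big(z\in\gamma(u,v)\big)=\frac1{|\Lambda_h|}\EE\sum_{w\in\Lambda_h}\ind_{\{z+w\in\gamma(u+w,v+w)\}}\le\frac Ch+\frac{C\log^6D}{D^{1/8}}.\qedhere
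\]
\end{proof}

\section{From the limit shape to directed geodesics}\label{sec:shape}

It remains to prove Proposition~\ref{prop:directed}. The argument is deterministic.

\subsection{The limiting norm}
For $s>0$ let $\cC(s):=\{x\in\RR^2:|x_2|\le sx_1\}$.

\begin{claim}\label{claim:cones}
If $\sides(\cB_G)>24$, there are $1<s_0<s_1<s_2<s_3$ such that, for $j=1,2,3$,
\[
\mu(d)+\mu(b-d)\ge\mu(b)+c\|d\|\qquad\text{for all non-zero $b\in\cC(s_{j-1})$ and all $d\notin\cC(s_j)$}.
\]
\end{claim}

\begin{proof}
At most $8$ extreme points lie on the axes and the diagonals. The others, more than $16$ in number, are shared equally among the eight open octants. So there are extreme points in directions $(1,\pm\sigma_j)$ for some $1<\sigma_1<\sigma_2<\sigma_3$. Choose the $s_j>1$ with $s_{j-1}<\sigma_j<s_j$.

Consider the triples $(b,d,\phi)$ in which $b,d\in\partial\cB_G$, the point $b$ is in $\cC(s_{j-1})$, the point $d$ is not in the interior of $\cC(s_j)$, and $\phi$ is a linear functional with $\phi\le\mu$ and $\phi(b)=1$. Each such triple has $\phi(d)<1$. Indeed, otherwise the segment from $b$ to $d$ lies in $\partial\cB_G$. It crosses the boundary of $\cC(\sigma_j)$ at a point other than $b$ and $d$, and that point is extreme, which is impossible. The set of triples is compact, so $\phi(d)\le1-c$ on all of it.

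Now take $b,d$ as in the claim, and a linear $\phi\le\mu$ with $\phi(b)=\mu(b)$. By homogeneity, $\mu(b-d)\ge\phi(b)-\phi(d)\ge\mu(b)-(1-c)\mu(d)$. The claim follows since $\mu$ is a norm.
\end{proof}

\subsection{Sub-paths of a geodesic}

\begin{proof}[Proof of Proposition~\ref{prop:directed}]
Take $s_0,\dots,s_3$ from Claim~\ref{claim:cones}. Assume $\Omega_n$, and write $\gamma:=\gamma(u,v)$ and $\lambda:=\log^2n$. By \eqref{eq:length}, $|\gamma|\le Cn$, so $\gamma\subset\Lambda_{n^2}$ and both \eqref{eq:time} and \eqref{eq:length} apply to all its sub-paths. The \emph{displacement} of a path from $z$ to $z'$ is $z'-z$. Let $R_j$ be the largest number of edges in a sub-path of $\gamma$ whose displacement is outside $\cC(s_j)$, with $R_j:=0$ if there is none. We claim that
\begin{equation}\label{eq:recursion}
R_j\le C\big(\lambda\sqrt{R_{j-1}+1}+\lambda^2\big),\qquad j=1,2,3.
\end{equation}

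Let $q$ be a sub-path with displacement $d\notin\cC(s_j)$. Then $|q|\le R_{j-1}$, so we may extend $q$ to a sub-path $q'$ of $\gamma$ with $\min\{R_{j-1}+1,|\gamma|\}$ edges. The displacement $b$ of $q'$ lies in $\cC(s_{j-1})$, either by the definition of $R_{j-1}$ or because $q'=\gamma$. The path $q'$ consists of three geodesics, with displacements $d',d,d''$ summing to $b$. By Claim~\ref{claim:cones}, the triangle inequality for $\mu$ and four uses of \eqref{eq:time},
\[
c\|d\|\le\mu(d')+\mu(d)+\mu(d'')-\mu(b)\le4\lambda\sqrt{|q'|}\le4\lambda\sqrt{R_{j-1}+1}.
\]
Since $|q|\le\rho(\|d\|+\lambda^2)$ by \eqref{eq:length}, this proves \eqref{eq:recursion}.

Starting from $R_0\le Cn$, three applications of \eqref{eq:recursion} give $R_3\le C\lambda^2n^{1/8}$. Set $K:=\lceil\rho(1+s_3)\rceil$, and let $q$ be any sub-path of $\gamma$, with displacement $d$. If $d\in\cC(s_3)$ then $\|d\|\le(1+s_3)d_1$, so $|q|-Kd_1\le\rho\lambda^2$ by \eqref{eq:length}. Otherwise $|q|-Kd_1\le(K+1)|q|\le(K+1)R_3$. For large $n$, both bounds are at most $n^{1/8}\log^5n$.
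\end{proof}

\end{document}
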